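\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\epsilon}
\newcommand{\sm}{\setminus}
\newcommand{\GG}{\mathcal G}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\lp}{\lambda_{\mathrm{per}}}

\begin{document}

\title[The distribution of the Collet-Eckmann exponent]
{The distribution of the Collet-Eckmann exponent in the quadratic family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avila and Moreira proved that the Lyapunov exponent of the critical value is positive for almost every non-regular real quadratic map. We show that the non-regular parameters with exponent less than $\e$ have measure $O(\e^s)$ for some $s>0$, and we identify the supremum $\theta$ of the admissible $s$. It equals the critical exponent of integrability of the period of the attracting cycle over the regular parameters. We prove that $0<\theta<2$, whereas every $s<2$ is admissible for non-renormalizable maps.
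\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

Let $f_a(x)=a-x^2$, $-1/4\le a\le2$, act on its invariant interval, and let $c_n=f_a^n(0)$. The parameter $a$ is \emph{regular} if $f_a$ has an attracting cycle, whose period we denote by $\per(a)$. For non-regular $a$ let
$$\lambda(a)=\liminf_{n\to\infty}\frac1n\ln|(f_a^n)'(c_1)|.$$
The Collet-Eckmann condition is $\lambda(a)>0$. This paper asks how often $\lambda$ is small.

\subsection{Typical quadratic maps}

Chaotic parameters have positive measure by Jakobson \cite{J}, and so do Collet-Eckmann parameters by Benedicks and Carleson \cite{BC}. Lyubich \cite{L4} proved that almost every non-regular map has an absolutely continuous invariant measure. Avila and Moreira \cite{AM1} then proved that $\lambda(a)>0$ for almost every non-regular $a$. They showed in \cite{AM2} that $\lambda(a)$ is almost surely the Lyapunov exponent of that measure.

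Later work gave another proof \cite{GS}, treated higher degrees \cite{ALS}, and refined the recurrence and the statistics of the critical orbit \cite{By,ABP}. These results give either a uniform exponent on a selected set of parameters, or a positive exponent almost everywhere with no lower bound. We know of no earlier rate for the convergence $|\{\lambda<\e\}|\to0$.

\subsection{Sources of small exponents}

Two mechanisms are classical. Just before a saddle-node bifurcation, orbits spend a long time in a narrow channel. The scaling law of Pomeau and Manneville \cite{PM} suggests that this contributes $\e^2$ to the measure of $\{\lambda<\e\}$. Near the Feigenbaum point, each renormalization halves the exponent, and the law of Huberman and Rudnick \cite{HR} suggests a contribution of about $\e^{2.22}$.

The true measure is larger than both, because the two mechanisms compound inside nested windows. The weight of windows within windows was observed, for a different question, in the numerical and heuristic studies \cite{HO,JOY}.

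\subsection{Statements of the results}

Let
$$\theta=\sup\Big\{s\ge0:\ \int_{\text{regular}}\per(a)^s\,da<\infty\Big\}.$$

\begin{thmA}
For every $0<s<\theta$ there is $C_s$ such that, for all $\e>0$,
$$|\{a\text{ non-regular}:\lambda(a)<\e\}|\le C_s\e^s.$$
No such bound holds with $s>\theta$. If only non-renormalizable parameters are counted, the bound holds for every $0<s<2$.
\end{thmA}

\begin{thmB}
We have $0<\theta<2$. Moreover, there is $\theta'<2$ such that, for all small $\e$,
$$|\{a\text{ non-regular}:\lambda(a)<\e\}|\ge\e^{\theta'}.$$
\end{thmB}

Letting $\e\to0$ in Theorem A recovers Theorem A of \cite{AM1}. Our theorems determine the lower limit of $\ln|\{\lambda<\e\}|/\ln\e$. We do not prove that this ratio converges, and we do not compute $\theta$.

\subsection{Strategy}

Windows are uniformly quasisymmetric copies of the whole family \cite{L4}. We therefore study non-renormalizable parameters, with estimates that survive quasisymmetric changes of parameter. This point of view and the gape piece used below come from \cite{AM1,AM3}.

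We follow Lyubich's principal nest \cite{L1,L2}, including its central cascades (\S\S2--3). Up to small losses, the time needed to expand is the product of the lengths of the cascades met so far (\S4). Once a parameter tile is very small, most of its parameters lose no more than a logarithmic factor afterwards (\S5). That step uses the binding argument of \cite{BC} and the counting of essential returns of Tsujii \cite{T} and Gao and Shen \cite{GS}. We sum over tiles and windows in \S6.

\section{General definitions}

\subsection{Constants}

The letters $C$ and $\kappa$ denote large and small positive constants, which may change from line to line. They depend only on the finitely many initial choices of \S\ref{roots}, on the exponents $s$ under consideration, and on the quasisymmetry constant of a test map $h$. Constants implicit in $\lesssim$ and $\asymp$ may also depend on small auxiliary exponents once these are fixed. For a real-symmetric disc $P$, we write $|P|$ for the length of $P\cap\R$. We use the Koebe principle and the contraction of hyperbolic metrics by inverse branches freely \cite{MvS}.

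\subsection{Quasisymmetric maps}

By \emph{qs} we mean quasisymmetric with a constant of the above kind. For intervals $T'\subset T$, a qs map satisfies
$$(|T'|/|T|)^C\lesssim|hT'|/|hT|\lesssim(|T'|/|T|)^\kappa.$$
We call two ratios linked in this way \emph{H\"older related}. A real-symmetric $K$-quasiconformal ($K$-qc) embedding of a disc is qs on real intervals of bounded hyperbolic diameter. Test maps $h:\R\to\R$ are qs and normalized by $|h[0,2]|=1$.

\begin{lemma}\label{sep}
Let $R\ge1$. Suppose that disjoint intervals $P\subset T$ satisfy $|P|\lesssim|T|/R$ and $\dist(P,P')\gtrsim R\min(|P|,|P'|)$. Then, for $Y\ge1$,
$$\sum_{|P|\ge e^{-Y}|T|}|hP|\lesssim YR^{-\kappa}|hT|.$$
\end{lemma}

\begin{proof}
We may assume $R$ large. The intervals with length in $[t,2t]$ have disjoint $\kappa Rt$-neighborhoods inside $3T$. The image of each neighborhood has length $\gtrsim R^\kappa|hP|$. There are $O(Y)$ dyadic values of $t$.
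\end{proof}

The hypotheses are preserved by qs maps, with $R^\kappa$ in place of $R$.

\subsection{Windows}

A renormalization window $u$ has a period $p(u)$ and a straightening homeomorphism $\sigma_u:u\to[-1/4,2]$. The whole interval counts as the window of period one. The letter $v$ denotes a \emph{maximal} window of period greater than one. These are the period two window $[3/4,a_1]$ and countably many primitive windows in $(a_1,2)$.

We write $uv=\sigma_u^{-1}(v)$, so that $p(uv)=p(u)p(v)$. The regular set is the disjoint union of the intervals $H_u=\sigma_u^{-1}(-1/4,3/4)$, and $\per=p(u)$ on $H_u$. Let $u^\circ=\sigma_u^{-1}[0,2]$, and let $h_u=\sigma_u^{-1}/|u^\circ|$ on $[0,2]$.

\begin{thm}\label{win}
There are absolute constants $K$ and $\bar p$ with these properties.
\begin{enumerate}
\item The maps $h_u$ are uniformly quasisymmetric.
\item If $p(v)\ge\bar p$, the straightening of the copy $M_{uv}$ of the Mandelbrot set extends $K$-quasiconformally to its $K^{-1}\diam M_{uv}$-neighborhood.
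\item For non-regular $a\in u^\circ$, the renormalization of period $p(u)$ is $K$-qc conjugate to $f_{\sigma_u(a)}$ near its Julia set. Its derivative on the restrictive interval is at most $K$.
\end{enumerate}
\end{thm}

Items (1) and (2) are Theorems 1.5 and 1.6 in the arXiv version of \cite{L4}. Item (3) follows from the complex bounds \cite{LS,LY}. We extend each $h_u$ to a qs map of $\R$.

\begin{lemma}\label{cusp}
If $p(v)\ge\bar p$ and $0<t<1$, then $|\sigma_{uv}^{-1}[-1/4,-1/4+t]|\lesssim t|uv|$.
\end{lemma}

\begin{proof}
The inverse of the extension in (2) is $K$-qc on a definite disc about $-1/4$. It is conformal inside the main cardioid, whose complement meets the circle of radius $x$ about $-1/4$ in an angle $O(\sqrt x)$. By the length-area inequality, the image of $\{t<|z+1/4|<\kappa\}$ has modulus at least
$$\int_t^\kappa\frac{dx}{x(2\pi+C\sqrt x)}\ge\frac1{2\pi}\ln\frac1t-C.$$
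So the image of the inner disc has diameter $\lesssim t\diam M_{uv}\lesssim t|uv|$.
\end{proof}

\section{Parameter partition}

\subsection{The puzzle}

A puzzle is built from an equipotential and the rays landing at a real repelling cycle. Unless we say otherwise, the cycle is the fixed point $\alpha$. Pieces are nested or disjoint, and a piece is \emph{critical} if it contains $0$. The \emph{first child} of a critical piece is its return domain containing $0$. We use the following two facts.

(P1) Let $Y\ni c_1$ be a piece for $f_a$, and let $Z=f_a^{-1}(Y)$. Let $X(Z)$ be the set of boundary points of pieces whose orbits never enter $Z$. This set moves holomorphically over a parapuzzle disc $\Delta(Y)\ni a$. Extend the motion to a real-symmetric motion $\xi_b$ of $\C$, based at $a$ and fixing $0$. If $f^{p-1}$ is univalent on $Y$, then $b\mapsto\xi_b^{-1}(c_p(b))$ is a homeomorphism $\Delta(Y)\to f^{p-1}(Y)$. Its dilatation at $b$, and that of $\xi_b$, are bounded in terms of the hyperbolic distance from $a$ to $b$. See \cite[\S\S2--3]{L2} and \cite{ALS}.

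(P2) Consider a principal nest, that is, a sequence of successive first children, whose first annulus has modulus at least $m$. The annulus following the $l$-th non-central return has modulus at least $\beta(m)l$, where $\beta(m)>0$. This holds for complex parameters too. See \cite[Theorem III]{L1} and \cite[\S4]{L2}.

Suppose that $Z\Subset\hat Z$ are critical pieces with definite modulus, and that the first child of $\hat Z$ lies in $Z$. Each first landing domain $P$ of $Z$ then has an \emph{extension} $\hat P$ mapped univalently onto $\hat Z$. It is disjoint from $Z$ unless $P=Z$. If $P'\ne P$ lands no earlier than $P$, then $\hat P'$ misses $P$, as one sees by applying the iterate that takes $P$ to $Z$. For real domains, Koebe gives
\begin{equation}\label{space}
\dist(P,\partial\hat P\cap\R)\gtrsim\frac{|\hat Z|}{|Z|}|P|,\qquad
\dist(P,P')\gtrsim\frac{|\hat Z|}{|Z|}\min(|P|,|P'|).
\end{equation}

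\subsection{The Phase-Parameter relation}

A \emph{pair} $(A,B,p)$ consists of critical pieces $B\Subset A$ and a time $p$ with $c_p\in B$, subject to two conditions. The pullbacks $Y_B\subset Y_A$ of $B$ and $A$ to $c_1$ by $f^{p-1}$ are univalent, and the \emph{gape} $G=f^{-1}(Y_A)$ satisfies $G\Subset B$.

Write $\Delta_A=\Delta(Y_A)$ and $\Delta_B=\Delta(Y_B)$. The interval $J=\Delta_B\cap\R$ is the \emph{tile} of the pair, and its \emph{center} is the zero of $c_p$. We speak of an \emph{$m$-pair} if $\md(\Delta_A\sm\Delta_B)\ge m$, and if $\md(A\sm B)$ and $\md(B\sm G)$ are at least $m$ throughout $\Delta_A$. Let $z_B$ be the right endpoint of $B\cap\R$, continued holomorphically.

\begin{lemma}\label{chart}
The following hold for an $m$-pair, with constants depending on $m$ in \emph{(1)} and \emph{(2)}.
\begin{enumerate}
\item For each $a\in J$ there is a qs \emph{chart} $J\to B\cap\R$ sending $a$ to $c_p(a)$. For every piece $P\subset B$ with $\partial P\subset X(G)$, it sends $J(P)=\{b\in J:c_p(b)\in P\}$ onto $P\cap\R$. Annuli between such pieces correspond to parameter annuli of comparable modulus.
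\item The motion of $X(G)$ between two parameters of $J$ is qs. The function $c_p/z_B$ is bounded on the complex $\kappa|J|$-neighborhood of $J$.
\item If $\md(A\sm B)\ge m_1$ on $\Delta_A$, then $\md(\Delta_A\sm\Delta_B)$ is bounded below by a function of $m_1$ alone that tends to infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) follow from (P1), applied on a disc halfway between $\Delta_B$ and $\Delta_A$.

For (3), note that $\overline B$ moves holomorphically over $\Delta(f(B))\Supset\Delta_A$. Let $b_1\in\Delta_B$ be different from the center, and let $z(b)$ be the leaf through $c_p(b_1)$. The function $\varphi=c_p/z$ has a single zero in $\Delta_A$. On $\partial\Delta_A$, an annulus of modulus $m_1$ separates $\{0,z\}$ from $\{c_p,\infty\}$. So $|\varphi|\ge R$ there, with $R\to\infty$ as $m_1\to\infty$. Let $\psi$ be the Riemann map of $\Delta_A$ onto the unit disc vanishing at the center. The maximum principle gives $|\psi/\varphi|\le1/R$, hence $|\psi(b_1)|\le1/R$.
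\end{proof}

\subsection{Frames}

A \emph{frame} is a pair for which $p$ is the first return time of $0$ to $B$. We denote frames by their tiles. Put $g=f^p$, $V_0=B$, and let $V_{k+1}$ be the central preimage of $V_k$ under $g$, as long as $c_p\in V_k$. The parameters for which this never stops form the window $W(J)$, of period $p$.

Put $D=|(f^{p-1})'(c_1)|$. Let $\rho=\rho(J)$ be the value of $(D|B|)^{-1/2}$ at the center, and let $L=\ln(e+1/\rho)$. At the center, $\rho\asymp|V_1|/|B|$. At any parameter of $J$, the number $(D|B|)^{-1}\asymp|Y_B|/|B|^2$ is comparable to a ratio of nested intervals with endpoints in $X(G)$. Lemma \ref{chart} therefore gives, throughout $J$,
\begin{equation}\label{rho}
\rho^C\lesssim(D|B|)^{-1/2}\lesssim\rho^\kappa,\qquad|V_1|/|B|\lesssim\rho^\kappa.
\end{equation}

Let $a\in J\sm W(J)$. Let $N\ge1$ be least with $c_p\notin V_N$, and suppose that $0$ first returns to $V_N$ at time $p'$.

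Every landing domain of $V_N$ has an extension onto $B$. Indeed, inside $B$ a landing orbit consists of steps $g:V_{k+1}\sm V_{k+2}\to V_k\sm V_{k+1}$ with $k\le N-2$, and of non-central returns to $B$. The last step is of the second kind. So the pullbacks of $B$ stay in these annuli and are univalent.

It follows that every return domain of $V_N$ is surrounded in $V_N$ by an annulus of modulus at least $\frac12\md(B\sm V_1)$. The possible exceptions are the two \emph{immediate} domains, which $g$ maps onto $V_N$. For $N\le2$ these have such an annulus too, of modulus at least $\frac14\md(B\sm V_1)$.

We define the \emph{child} of $J$ containing $a$ as the frame $J'=(A',V_N,p')$, where:
\begin{enumerate}
\item[(a)] $A'=V_1$ if $N\ge2$;
\item[(b)] $A'=B$ if $N=1$ and $J$ was itself produced with $N=1$;
\item[(c)] $A'=G$ otherwise.
\end{enumerate}

We reach $J'$ through an intermediate \emph{coarse pair}. For $N=1$ it is $(B,G,p_1)$, where $p_1\ge p$ is the first time with $c_{p_1}\in G$. Its tile is $J(P)$ for a landing domain $P$ of $G$. For $N=2$ we apply this construction to the \emph{central frame} $(G,V_1,p)$. For $N\ge3$ it is $(B,V_1,p_1)$, where $p_1$ is the time at which $y=c_{(N-1)p}\in V_1\sm V_2$ returns to $V_1$. In all cases the gape of the coarse pair lies in $V_N$. Its chart therefore applies to the landing domains of $V_N$.

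\subsection{Central cascades}\label{casc}

Let $N\ge3$, and write $\Delta_k$ for the parapuzzle disc on which $c_p\in V_k$. In this subsection we use only that $\md(V_0\sm V_1)$ and $\md(\Delta_0\sm\Delta_1)$ are bounded below, and that $g|V_1$ is quadratic up to bounded distortion. We normalize lengths by $|B|=1$.

Let $*$ denote the center, and let $M_W$ be the connectedness locus of $g:V_1\to V_0$. Lift the motion of $V_0\sm V_1$ by $g$ as far as possible. The lifts are uniformly qc for parameters in $\Delta_1$. We use the straightening theorem for families; see \cite{DH}, \cite[\S3.2]{L2}, \cite[Theorem 5.5]{L3} and \cite[\S2]{L4}.

\begin{thm}\label{str}
The following hold with $K$ depending only on the moduli.
\begin{enumerate}
\item The position $\Theta(b)$ of $c_p(b)$ under the lifted motion defines a $K$-qc homeomorphism from $\Delta_1\sm M_W$ onto the complement in $V_1^*$ of the filled Julia set of $g_*$.
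\item There is a real-symmetric $K$-qc embedding $\chi:\Delta_1\to\C$ extending the straightening of $M_W$. For real $b\in\Delta_1$, the map $g_b$ is conjugate to $f_{\chi(b)}$ by a map that is qs on a definite neighborhood of $V_1\cap\R$.
\end{enumerate}
\end{thm}

The real parameters with cascade length $N$ form two intervals: $J_N^-$, where $\chi<-1/4$, and $J_N^+$, where $\chi>2$. Immediate domains occur only on $J_N^+$. The map $g_*^{N-2}\circ\Theta$ sends each of these intervals onto a component of $(V_1^*\sm V_2^*)\cap\R$.

Cover these components, with bounded overlap, by subintervals $T$ such that $|T|\asymp\dist(T,\{0\}\cup(\partial V_1^*\cap\R))$. By Koebe we may arrange that each real non-central return domain $P$ of $V_1^*$ lies in one of them. Let $Q\subset J_N^\pm$ be the preimages of the $T$.

A point $x\in V_1\sm V_2$ has a neighborhood of radius $\kappa|x|$ in $V_0\sm V_3$. Hence $Q\to T$ is qs, and so is the motion from $T$ to its position at any $a\in Q$. The same is true on the union of those $T$ near $\partial V_1^*$. Each $J_N^\pm$ thus contains $O(L)$ intervals $Q$, apart from a sequence that shrinks geometrically towards one end. We put
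\begin{equation}\label{om}
\omega(Q)=\min(\rho,1/2)\,|Q|/|J|.
\end{equation}
Then $|T|\gtrsim\omega^C$ at every $a\in Q$.

\begin{lemma}\label{runs}
Let $a\in Q\subset J_N^\pm$ and $\omega=\omega(Q)$.
\begin{enumerate}
\item If $N\ge C\ln L$, then $\chi(\bigcup_{n\ge N}J_n^-)$ lies within $O(N^{-2})$ of $-1/4$, and $\chi(\bigcup_{n\ge N}J_n^+)$ lies within $O(2^{-N})$ of $2$. For all $N$ we have $N\lesssim\omega^{-C}$, and $2^N\lesssim\omega^{-C}$ on $J_N^+$.
\item Every interval $I\subset V_{N-1}\sm V_N$ satisfies $|I|\gtrsim(\omega|g^{N-2}I|)^C$.
\item If $x,\dots,g^{i-1}x$ lie in $V_2\sm(-t,t)$, then $\ln|(g^i)'(x)|\ge-C\ln\frac1{t\omega}$. On $J_N^+$ one may add $\kappa i$ to the right-hand side.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(-R,R)$ be the image of $V_1\cap\R$ under the conjugacy. The image of $V_2\cap\R$ has length $O(\sqrt R)$, and $|V_2|/|V_1|\gtrsim\rho^C$. So $R\lesssim\rho^{-C}$.

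The Green function of $f_\chi$ at its critical value is therefore $O(2^{-N}L)$. It is at least $\exp(-C\eta^{-1/2})$ for $\chi=-1/4-\eta$, and $\gtrsim\sqrt\eta$ for $\chi=2+\eta$, when $\eta$ is small. This gives the first part of (1). The second part follows because $\chi$ is qs.

Now consider an orbit segment $x_0,\dots,x_i$ of $f_\chi$ in $(-R,R)$. If $\chi=-1/4-\eta$, then $\eta\gtrsim N^{-2}$ and each step has length at least $\eta$. The identity
$$x_{k+2}-x_{k+1}=-(x_{k+1}+x_k)(x_{k+1}-x_k)$$
bounds the derivative above by $(NR)^C$. It also bounds it below by $(\min_{k<i}|x_k|/NR)^C$.

If $\chi>2$, the derivative along the outward segment corresponding to (2) is at most $C^NR^C$. Let $\pm\beta$ be the endpoints of the convex hull of the Julia set. Between them, $f_\chi$ expands the metric $|dx|/\sqrt{\beta^2-x^2}$ by a factor of at least $2$. Use this metric up to the last time that $|x_k|\le3/2$. It shows that the derivative along any segment is $\gtrsim2^i\min(1,\min_{k<i}|x_k|)/R$.

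The upper bounds give (2), since the conjugacy is qs. In the situation of (3), the lower bounds show that an interval of radius $(t\omega)^C$ about $x_i$ pulls back diffeomorphically. On $J_N^+$ its pullback has length at most $2^{-i}$. Transferring both intervals to $g$ and applying Koebe gives (3).
\end{proof}

\subsection{Initial frames}\label{roots}

We choose a neighborhood of each $a_0\in[a_1,2]$, together with a family of \emph{initial frames}. If $a_0$ is interior to a maximal window, we take the interior of that window and no frames. There are three other cases.

(i) \emph{$a_0$ is an endpoint of a primitive maximal window.} Its principal nest ends in an infinite central cascade \cite{L1}. Choose $V_0$ deep in this cascade, so that \S\ref{casc} applies. The initial frames are those given by rule (a), with $N$ large.

(ii) \emph{The critical point is recurrent and $f_{a_0}$ is not renormalizable.} The principal nest has non-degenerate annuli and infinitely many non-central returns \cite{L1}. Rule (a) or rule (b), applied at a late level, gives one frame whose tile contains $a_0$.

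(iii) \emph{The remaining case, in which the critical point is not recurrent.} Choose a real cycle avoided by the critical orbit, whose critical pieces shrink to $0$. Take critical pieces $B\Subset A\Subset A^+$ with $\overline{A^+}$ disjoint from the postcritical set. Near $a_0$, the first child of $A^+$ lies in $B$, and the pullback of $A^+$ along any return to $B$ also lies in $B$. The initial frames are the $(A,B,p)$ with $p$ the first return time to $B$. By (P1) for the piece $f(B)$, their moduli are uniform, and $\rho(J)$ is H\"older related to $|J|$. If $a_0=a_1$ we keep only the frames to its right.

We shrink the neighborhoods so that all initial frames have $p\ge\bar p$. In case (iii) we also make their tiles avoid all windows whose period is greater than one and at most that of the chosen cycle. Then we fix a finite subcover. From now on, a \emph{frame} is a descendant of an initial frame, and $l\ge0$ denotes its generation.

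For a parameter in a maximal window that meets a frame, the small Julia set around $0$ lies in every critical piece. Hence each $W(J)$ is a maximal window. Conversely, by following its center down the generations, we see that every maximal window, with finitely many exceptions, is some $W(J)$. Every non-renormalizable parameter with recurrent critical point lies in an infinite chain of frames.

\begin{lemma}\label{mod}
There is $m>0$ such that all frames, central frames and coarse pairs are $m$-pairs. A frame of generation $l$ has $\rho\lesssim e^{-\kappa l}$.
\end{lemma}

\begin{proof}
Let $\mu_l$ be the infimum of $\md(B\sm V_1)$ over $\Delta_B$ and over the frames of generation $l$. By (P2), $\mu_l\gtrsim l+1$. This gives the bound on $\rho$.

Consider the two dynamical moduli of a child. Under rule (a), both are at least $\mu_l/2$. Under rule (b), they are at least $\mu_l$ and $\mu_{l-1}/4$, because the pullback of $B$ to $c_p$ lies in a return domain of $B$. Under rule (c), they are at least half of the smaller modulus of the parent. Rule (c) is never used twice in a row, so both moduli are $\gtrsim l+1$.

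By Lemma \ref{chart}(3), the parameter moduli are bounded below for $l\ge l_0$. For the first $l_0$ generations we use induction. The parameter annulus of a coarse pair is a quasiconformal image of $\hat P\sm P$, by Lemma \ref{chart}(1) or Theorem \ref{str}(1). The parameter annulus of a child, or of a central frame, is then controlled by Lemma \ref{chart}(1) for a coarse pair. The one exception is rule (b) with $p'=p_1$, where it contains the annulus of the coarse pair.
\end{proof}

In particular, Theorem \ref{str} shows that the $\sigma_v$ are uniformly qs, with finitely many exceptions. Together with Theorem \ref{win}(1), this gives
\begin{equation}\label{comp}
|u|\asymp|u^\circ|\asymp|H_u|\qquad\text{for all windows }u.
\end{equation}

\section{Statistics of the principal nest}

\subsection{One generation}

We say that $h$ has \emph{exponent} $\gamma$ if, for every frame,
$$\Big|h\bigcup_{n\ge N}J_n^-\Big|\lesssim N^{-\gamma}|hJ|\qquad\text{for }N\ge C\ln L.$$
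By Lemma \ref{runs}(1), every qs map has some exponent $\gamma\ge\kappa$.

\emph{The maps $h_u$ have exponent $2$, uniformly in $u$.} Indeed, $h_u\circ\chi^{-1}$ is qs. So the image of an interval of length $O(N^{-2})$ to the left of $-1/4$ is at most a constant times as long as the image of $[-1/4,-1/4+N^{-2}]$. Lemma \ref{cusp} bounds the latter.

We have defined intervals $Q$ for $N\ge3$. For $N=1$, cover $J$ with bounded overlap by intervals $Q$ with $|Q|\asymp\dist(Q,\partial J)$, so that each coarse tile lies in one of them. This is possible by \eqref{space}. For $N=2$, do the same in the central frame. Define $\omega(Q)$ by \eqref{om} in all cases.

Assign to each child $J'$ an interval $Q$ containing its coarse tile. Put $\omega(J')=\omega(Q)$ and $r(J')=|J'|/|Q|$.

\begin{prop}\label{one}
Let $J$ be a frame, and let $h$ have exponent $\gamma>s\ge0$.
\begin{enumerate}
\item Each child satisfies $|V_N|\gtrsim\omega^C|B|$ on $J'$, and $(\omega r)^C\lesssim\rho(J')\lesssim r^\kappa$.
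\item For $Y\ge1$, the children assigned to $Q$ with $r\ge e^{-Y}$ satisfy $\sum|hJ'|\lesssim Y\rho^\kappa|hQ|$.
\item For small $\e$, we have $\sum_Q|hQ|\,N^s(|Q|/|J|)^{-\e}\lesssim L^C|hJ|$.
\item $|W(J)|\lesssim\rho^\kappa|J|$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $F$ be the landing domain of $V_N$ containing $c_p$. The interval $g(V_N\cap\R)$ joins $c_p$ to an endpoint of $V_{N-1}$. By Koebe,
\begin{equation}\label{new}
|V_N|^2\asymp|g(V_N)|/D\ \text{ on }J',\qquad\rho(J')^2\asymp|F|/|g(V_N)|\ \text{ at its center}.
\end{equation}

\emph{The case $N=1$.} Let $J(P)$ be the coarse tile. By the charts of the frame and of the coarse pair, the following ratios are H\"older related:
\begin{itemize}
\item $|Q|/|J|$ and $\dist(P,\partial B\cap\R)/|B|$;
\item $|J(P)|/|Q|$ and $|P|/\dist(P,\partial B\cap\R)$;
\item $|J'|/|J(P)|$ and $|F|/|P|$.
\end{itemize}
With \eqref{rho} and \eqref{new}, this gives (1). The same two charts, with $P=G$, give (4).

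The values of $|G|/|B|$ at different parameters of $J$ are H\"older related. By \eqref{rho}, either $|G|/|B|\lesssim\rho^\kappa$ on all of $J$, or $|V_1|/|G|\lesssim\rho^\kappa$ on all of $J$. If $r\ge e^{-Y}$, both $|J(P)|/|Q|$ and $|J'|/|J(P)|$ are at least $e^{-Y}$. In the first alternative, apply \eqref{space} and Lemma \ref{sep} to the coarse tiles in $Q$. In the second, apply them to the children inside each coarse tile. This proves (2).

\emph{The case $N=2$.} Apply the previous case to the central frame, whose value of $\rho$ is comparable to $\rho^{1/2}$.

\emph{The case $N\ge3$.} Here $P\ni y$ is a non-central return domain of $V_1$, contained in $T$. The proof of \eqref{space} applies to these domains, with ratio $|B|/|V_1|\asymp1/\rho$ at the center. Lemma \ref{sep} gives (2).

By the two charts, $r$ is H\"older related to $|g^{N-2}F|/|T|$. Lemma \ref{runs}(2) then gives $|F|\gtrsim(\omega r)^C|B|$. Applied to the segment from $c_p$ to the nearer endpoint of $V_{N-1}$, it gives $|g(V_N)|\gtrsim\omega^C|B|$. By \eqref{new}, these are the two lower bounds in (1).

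For the upper bound, note that the critical values of $g^{N-2}$ lie in $V_2$, at distance $\gtrsim|y|$ from $y$. This is clear unless $c_{(N-2)p}$ is near $\partial V_2$, and in that case $y$ is near $\partial V_1$. So $g^{N-2}F$ has space $\gtrsim r^{-\kappa}$ on both sides, in an interval of $V_1$ on which the inverse branch is defined. By Koebe, $F$ has space $\gtrsim r^{-\kappa}$ in $V_{N-1}$. Now use \eqref{new}.

\emph{Proof of \emph{(3)}.} We have $(|Q|/|J|)^{-\e}\lesssim(|hQ|/|hJ|)^{-\e'}$ with $\e'=C\e$. The intervals with $N\le2$ shrink geometrically and contribute $O(\rho^{-C\e}|hJ(G)|+|hJ|)$. More precisely, those with $N=2$ contribute $O((|hJ(G)|/|hJ|)^{1-\e'}|hJ|)$, so the total is $O(|hJ|)$. For $N\ge3$,
$$\sum_{Q\subset J_N^\pm}|hQ|^{1-\e'}\lesssim L\,|hJ_N^\pm|^{1-\e'}.$$
The terms with $N\le C\ln L$ contribute $O(L^C|hJ|)$. Beyond that range, the $|hJ_N^+|$ decay exponentially. By H\"older's inequality, a dyadic block $N\asymp2^k$ of the $J_N^-$ contributes $\lesssim L\,2^{k(s+\e'-\gamma(1-\e'))}|hJ|$. This is summable for small $\e$.
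\end{proof}

Initial frames of type (i) come with $Q$, $N$, $\omega$ and $r$ by the same construction. For types (ii) and (iii), we let $Q$ be a fixed interval containing the tiles, and put $N=1$ and $\omega=1/2$. The bounds on $\rho$ in Proposition \ref{one}(1) hold for all initial frames.

\subsection{All generations}

For a frame $J$ of generation $l$, let $N^*$ and $\omega^*$ be the products of $N$ and of $\omega$ over $J$ and its ancestors. By Lemma \ref{mod} and Proposition \ref{one},
\begin{equation}\label{star}
(l+1)^2\lesssim\ln(1/\omega^*),\qquad|B|\ge(\omega^*)^C,\qquad N^*\le(\omega^*)^{-C}.
\end{equation}
Let $\Sigma_s(h)=\sum\sum_N|hJ_N^-|N^s$, where the outer sum runs over the finitely many cascades of type (i).

\begin{prop}\label{all}
Let $h$ have exponent $\gamma>s'>s$. For all small $\e$ and all $\alpha>0$,
$$\sum_Jw(J)\lesssim1+\Sigma_{s'}(h),\qquad\text{where }w(J)=|hJ|\,(N^*)^s(\omega^*)^{-\e}r^\alpha.$$
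The sum over initial frames satisfies the same bound with $\alpha=0$.
\end{prop}

\begin{proof}
Types (ii) and (iii) contribute $O(1)$ in generation zero. For type (i), we have $|J_N^-|\asymp N^{-3}$ by Lemma \ref{saddle} below. So the contribution is $\lesssim1+\sum|hJ_N^-|N^{s+C\e}$.

We may assume $\alpha$ small. By Proposition \ref{one}(2), the children assigned to $Q$ satisfy $\sum|hJ'|r^\alpha\lesssim\rho^\kappa|hQ|$. Items (3) and (1) then give
\begin{equation}\label{step}
\sum_{J'}w(J')\lesssim|hJ|(N^*)^s(\omega^*)^{-\e}\rho^{\kappa-\e}L^C\lesssim\rho^{\kappa/2}w(J).
\end{equation}
Since $\rho\lesssim e^{-\kappa l}$, the sum over generations converges.
\end{proof}

\begin{lemma}\label{saddle}
For a fixed cascade of type \emph{(i)} and large $N$, we have $|J_N^-|\asymp N^{-3}$. The interval $J_N^-$ contains a maximal window $v_N$ with $|v_N|\asymp|J_N^-|$ and $p(v_N)\ge N$.
\end{lemma}

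\begin{proof}
We use the standard description of parabolic implosion \cite{Do}. It gives the length of $J_N^-$. After rescaling $J_N^-$ to unit length, the maps $g^{N-1}$ near $c_p$ converge in $C^2$ to a family of Lavaurs maps. In this family the image of $c_p$ sweeps out a component of $(V_0\sm V_1)\cap\R$.

That component contains a preimage of $0$. So one member of the limit family has a superattracting cycle. An attracting cycle persists on a definite proportion of $J_N^-$ for all large $N$. Let $v_N$ be the maximal window containing these parameters. It lies in $J_N^-$, whose endpoints are not renormalizable. Its restrictive interval lies in $V_N$, and $0$ does not return to $V_N$ before time $Np$. Hence $p(v_N)\ge N$.
\end{proof}

\section{Estimates on time}

We say that a symmetric interval $X$ has \emph{data} $(\tau,\Lambda)$, with $\tau,\Lambda\ge1$, if
$$\ln|(f^n)'(x)|\ge n/\tau-\Lambda$$
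for every orbit segment in the invariant interval with $x,\dots,f^{n-1}(x)\notin X$. Here pieces are identified with their real traces.

\begin{lemma}\label{mane}
Let $J$ be a frame and $a\in J$.
\begin{enumerate}
\item Let $V_1\subset O\subset B$ be a symmetric interval, and put $M=\ln(10/(|O|\omega(J)))$. If $B$ has data $(\tau,\Lambda)$, then $O$ has data $(C\tau(\Lambda+M)^2,\Lambda+CM)$.
\item Let $a$ lie in a child $J'$ with $N\ge2$, and put $M=\ln(10/(|V_N|\omega(J')))$. If $V_1$ has data $(\tau,\Lambda)$, then $V_N$ has data $(C\tau N(\Lambda+M)^2,\Lambda+CM)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $X=B$ in case (1). Put $X=V_1$ and $O=V_N$ in case (2). In both cases, first landings in $X$ have bounded distortion, hence derivative $\gtrsim|X|$.

We divide the first returns from $X\sm O$ to $X$ into two kinds. In case (1), a return is \emph{special} if it starts in an immediate domain and $J$ was produced by a cascade of length at least $3$. In case (2), it is special if it starts in $V_2$. Other returns are \emph{ordinary}. We record four facts.

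First, the domain $I$ of an ordinary return has bounded hyperbolic diameter in $X$. Its derivative is $\gtrsim|O||X|/|I|$.

Second, call a \emph{block} a run of special returns, possibly empty, followed by an ordinary one. A block is a diffeomorphism onto $X$ from a domain of bounded hyperbolic diameter. So it expands the hyperbolic metric of $X$ by a factor of at least $1+\kappa$.

Third, by Lemma \ref{runs}(3), a run has derivative at least $e^{-CM}$. In case (1), a run of length $i$ has derivative at least $e^{\kappa i-CM}$. In case (2), its length is at most $N$.

Fourth, special returns start at distance at least $e^{-CM}$ from $\partial X$. This is clear in case (2). In case (1) it follows from Lemma \ref{runs}(2), applied to a component of the last annulus of the cascade.

Now take a segment of length $n$ avoiding $O$. Let $\Gamma$ be the logarithm of its derivative. Suppose it contains $m_1$ ordinary and $m_2$ special returns. We claim that
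\begin{equation}\label{m1}
\Gamma\ge\kappa m_1-\Lambda-CM.
\end{equation}
The initial landing, the final run and the final excursion together have derivative at least $e^{-\Lambda-CM}$. Among the endpoints of the blocks, take the last one at distance at least $e^{-C'M}$ from $\partial X$, where $C'$ is large. Up to that point, expansion of the hyperbolic metric gives a factor $1+\kappa$ for each block, with a single loss of $e^{-CM}$. The next block has derivative at least $e^{-CM}$. Each later block is one ordinary return with $|I|\lesssim e^{-C'M}$, so its derivative is at least $2$. This proves \eqref{m1}.

Put $\Gamma^+=\Gamma+\Lambda+CM$, with $C$ so large that $\Gamma^+\gtrsim m_1+1$. In case (2), $m_2\le N(m_1+1)\lesssim N\Gamma^+$. In case (1), multiplying the bounds for runs and for ordinary returns gives $\Gamma\ge\kappa m_2-C(m_1+1)M-\Lambda$. Hence $m_2\lesssim M\Gamma^+$.

Finally, cut the segment at every visit to $X$ and use the data of $X$:
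$$\Gamma\ge n/\tau-C(m_1+m_2+1)(\Lambda+M).$$
Therefore $n\lesssim\tau(\Lambda+M)^2\Gamma^+$ in case (1), and $n\lesssim\tau N(\Lambda+M)^2\Gamma^+$ in case (2).
\end{proof}

For a frame with ancestry $J_0\supset\dots\supset J_l=J$, define, with a large constant $C_1$,
$$\Lambda(J)=C_1(l+1)\ln\frac1{\omega^*},\qquad\tau(J)=N^*\prod_{i=0}^l\Lambda(J_i)^5.$$

\begin{cor}\label{data}
For every $a\in J$, the piece $B$ has data $(\tau(J),\Lambda(J))$. We have $|B|\ge e^{-\Lambda}$ and $\tau\le e^\Lambda$. For all $k$ and $\e>0$,
\begin{equation}\label{tau}
\tau\Lambda^k\lesssim N^*(\omega^*)^{-\e}.
\end{equation}
\end{cor}

\begin{proof}
The pieces $B$ in cases (ii) and (iii), and $V_1$ in case (i), have uniform data by Ma\~n\'e's theorem \cite{MvS}. Now apply Lemma \ref{mane} inductively. By \eqref{star}, we have $M\lesssim\ln(1/\omega^*)$ at each step. Again by \eqref{star}, $\sum_i\ln\Lambda(J_i)=o(\ln(1/\omega^*))$, which gives the remaining claims.
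\end{proof}

\section{Dealing with hyperbolicity}

Let $\lp(a)$ be the infimum of the Lyapunov exponents of the real periodic orbits of $f_a$. Call a frame \emph{deep} if $r\le e^{-C_3\Lambda}$, where $C_3$ is fixed below.

\begin{prop}\label{good}
Each deep frame contains a set $\GG(J)$ of non-regular parameters such that
$$|h(J\sm\GG(J))|\lesssim r^\kappa|hJ|\qquad\text{and}\qquad\lp\gtrsim\frac1{\tau\Lambda^2}\ \text{ on }\GG(J).$$
\end{prop}

The proof occupies this section. Choose $\eta$ small and then $C_2$ large. The constants $C$ and $\kappa$ below do not depend on these choices. Put
$$C_3=C_2/\eta,\qquad\iota=C_2\Lambda,\qquad\ell=\ln(1/r)\ge\iota/\eta,\qquad O=(-e^{-\iota},e^{-\iota}).$$
By Proposition \ref{one}(1) and \eqref{rho}, we have $\kappa\ell\le\ln D\le C\ell$ on $J$. In particular $V_1\cap\R\subset O$.

\subsection{Orbits outside $O$}

Let $\tau'=C\tau\iota^2/\eta$. For $C_2$ large, $\tau'\le e^{\eta\iota}$. Let $x_0,\dots,x_n$ be an orbit segment with $x_j\notin O$ for $j<n$. Lemma \ref{mane}(1) gives
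\begin{equation}\label{M1}
\ln|(f^n)'(x_0)|\ge n/\tau'-C\iota.
\end{equation}
If moreover $x_n\in O$, then
\begin{equation}\label{M2}
\ln|(f^n)'(x_0)|\ge n/\tau'-\eta\iota,\qquad
\sum_{j<n}\frac1{|x_j|\,|(f^{n-j})'(x_j)|}\le e^{\eta\iota}.
\end{equation}
Indeed, $B$ pulls back diffeomorphically along the segment. So $|x_j||(f^{n-j})'(x_j)|\gtrsim|B|\ge e^{-\Lambda}$ by Koebe. Average this bound with that of Lemma \ref{mane}(1), giving the latter the weight $\eta/C$. This proves the first estimate. In the sum, each term is $\lesssim e^\Lambda$, and the terms decay geometrically once $n-j\ge C\tau'\iota$.

\subsection{Bound periods}

For $x\in O$, let $d(x)=\ln(1/|x|)$. Let $t(x)$ be the least $k\ge1$ such that
$$x^2|(f^{k-1})'(c_1)|\ge|c_k|/(100k^2).$$
By induction, $|f^k(x)-c_k|\le|c_k|/(50k^2)$ for $k<t(x)$. Consequently $|(f^k)'(x)|\asymp|x||(f^{k-1})'(c_1)|$ for $1\le k\le t(x)$.

Let $n_1\ge p$ be the first visit of the critical orbit to $O$. Let $n_{i+1}$ be its first visit at or after $n_i+t(c_{n_i})$. We call these visits \emph{free}, and put $d_i=d(c_{n_i})$. Write
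$$m_k=\ell+(k-p)/\tau',\qquad E_k=|(f^{k-p})'(c_p)|.$$
A parameter is \emph{$n$-good} if $\sum_{n_i\le k}d_i\le\eta m_k$ for all $p\le k\le n$.

\begin{lemma}\label{bind}
Let $a$ be $n$-good. Then
\begin{enumerate}
\item $\ln E_k\ge(k-p)/(2\tau')-C\eta\ell$ for $p\le k\le n+1$;
\item $|c_k|\ge\frac12e^{-\eta m_k}$ for $p\le k\le n$;
\item if $x\in O$ and $t=t(x)\le n$, then $t\le C\tau'd(x)$ and $|x||(f^t)'(x)|\ge e^{-C\eta d(x)}$.
\end{enumerate}
Moreover, $t(c_{n_i})\le n_i$ whenever $n_i\le n$.
\end{lemma}

\begin{proof}
We argue by induction on $n$, so (1) is known up to time $n$.

Inside a bound period, $|c_k|\ge(1-\frac1{50j^2})|c_j|$ for some $j<k$. Iterating, we reach a time before $p$, a point outside $O$, or a free visit. This proves (2).

For (3), put $d=d(x)$. Minimality of $t$ gives $|(f^{t-1})'(c_1)|\le Ce^{2d}$. If $t<p$, the critical orbit has avoided $B$ up to time $t$. Then $t\le C\tau d$ and $|c_t|\ge e^{-\Lambda}/2\ge e^{-\eta d}$. If $t\ge p$, then (1) and $\ln D\ge\kappa\ell$ give $m_t\le Cd$. Also $p\le C\tau'\ell$, by the data of $B$. So $t\le C\tau'd$, and $|c_t|\ge e^{-C\eta d}$ by (2). In both cases,
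$$|x||(f^t)'(x)|\gtrsim|c_t|/t^2\ge e^{-C\eta d}.$$

At a free visit $n_i\le n$ we have $\ln(DE_{n_i})\ge\kappa m_{n_i}>2d_i+1$. Hence $t(c_{n_i})\le n_i$.

It remains to prove (1) at time $n+1$. By (3) and \eqref{M2}, a bound period of depth $d_i$, followed by $j$ iterates ending in $O$, has derivative at least
\begin{equation}\label{block}
e^{(1-C\eta)d_i+j/\tau'}.
\end{equation}
An unfinished bound period has derivative $\gtrsim e^{-d_i-\Lambda}$. The first and last free stretches are covered by \eqref{M1}. The bound periods last at most $C\tau'\sum d_i$ in total. So $\ln E_k\ge(k-p)/\tau'-C\sum d_i-C\iota$, and (1) follows.
\end{proof}

Let $\GG(J)$ be the set of parameters that are $n$-good for all $n$. They are Collet-Eckmann by (1). A periodic orbit that avoids $O$ has exponent at least $1/\tau'$, by \eqref{M1}. Any other periodic orbit splits into stretches satisfying \eqref{block}, whose bound parts last at most $C\tau'd$. Thus $\lp\ge\kappa/\tau'$ on $\GG(J)$, as required.

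\subsection{Essential returns}

Put
$$S_n=e^{\eta^2\ell}+\sum_{p\le k<n}E_k/|c_k|.$$
Define the \emph{jump} at a free visit as $j_i=d_i-y_i$, where $y_i=\ln(S_{n_i}/E_{n_i})$.

\begin{lemma}\label{jump}
Suppose that $a$ is $(n-1)$-good but not $n$-good. Then the jumps $j_i\ge\iota/4$ with $n_i\le n$ add up to at least $\eta m_n/2$.
\end{lemma}

\begin{proof}
By \eqref{M2}, $y_1\le3\eta^2\ell$. To estimate $y_{i+1}$, split the sum $S_{n_{i+1}}/E_{n_{i+1}}$ into three parts.

By \eqref{block}, the terms up to time $n_i$ contribute at most $(e^{y_i}+e^{d_i})e^{-(1-C\eta)d_i}$. Next, let $x=c_{n_i}$ and $t=t(x)$. By the definition of $t$ and Lemma \ref{bind}(3), the $k$-th term of the bound period is
$$\lesssim\frac{e^{\eta\iota}}{k^2x^2|(f^{t-1})'(c_1)|}\le\frac{e^{C\eta d_i}}{k^2}.$$
The remaining terms add up to at most $e^{\eta\iota}$, by \eqref{M2}. Hence
$$y_{i+1}\le C\eta d_i+\max(-j_i,0).$$
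Summing over $i$ gives
$$\sum\max(j_i,0)\ge(1-C\eta)\sum d_i-y_1\ge\tfrac34\sum d_i,$$
because $\sum d_i>\eta m_n$. Since $d_i\ge\iota$, the jumps smaller than $\iota/4$ contribute at most $\frac14\sum d_i$.
\end{proof}

\subsection{Parameter exclusion}

Dots denote derivatives with respect to the parameter. The orbit of $z_B$ is finite and avoids $B$, so
$$|\dot z_B|\le\sum_{k\ge1}|(f^k)'(z_B)|^{-1}\lesssim e^{2\Lambda}.$$
Thus $z_B$ is nearly constant on $J$. Put $\nu=|B|/|J|\ge e^{\ell/2}$ and $\varphi=c_p/z_B$. Then $\dot c_p=z_B\dot\varphi+O(e^{2\Lambda})$.

The function $\varphi$ maps $J$ onto $(-1,1)$, and it is bounded on a definite complex neighborhood of $J$. So $\dot\varphi$ has boundedly many zeros near $J$. It follows that, outside boundedly many intervals of length $\lesssim e^{-\kappa\eta^2\ell}|J|$,
$$|\dot c_p|\ge\nu e^{-\eta^2\ell/4}\qquad\text{and}\qquad\dist(a,\partial J)\ge e^{-\eta^2\ell/4}|J|.$$
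We discard those intervals.

Let $a$ be a remaining parameter that is $(n-1)$-good. Its \emph{cell at time $n$} is the interval about $a$ of radius $\kappa/(|\dot c_p(a)|S_n(a))$. By Cauchy's estimate for $\ddot\varphi$, the derivative $\dot c_p$ is nearly constant on the cell. For $p\le k\le n$ we have
$$\dot c_k=(f^{k-p})'(c_p)\Big(\dot c_p+\sum_{p<j\le k}\frac1{(f^{j-p})'(c_p)}\Big).$$
At $a$, the sum is $O(e^{C\eta\ell})$ by Lemma \ref{bind}(1). This is much smaller than $|\dot c_p|$.

Induction on $k$ now shows that $|\dot c_k|\asymp|\dot c_p(a)|E_k(a)$ on the cell. Indeed, this estimate bounds the relative variation of $c_k$ by $C\kappa E_k/(|c_k|S_n)$, and these numbers add up over $k<n$ to a small constant. In particular, $S_n$ is nearly constant on the cell.

If $n$ is a free visit with jump $j\ge\iota/4$, then $c_n$ has a unique zero in the cell. Its distance from $a$ is $\lesssim e^{-j}$ times the radius. The cells of $a$ at later times have radius $\lesssim e^{-j}$ times this radius.

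Fix $n$, times $p\le t_1<\dots<t_q\le n$, and integers $k_1,\dots,k_q\ge\iota/5$. Let $Z$ be the set of remaining $(n-1)$-good parameters that have, for each $i$, a free visit at $t_i$ with jump of integer part $k_i$.

Consider the zeros of $c_{t_i}$ attached to points of $Z$. Points with the same zero have comparable cells. Choose one cell for each zero, and let $K$ be its middle quarter. These intervals are disjoint, because $c_{t_i}$ is monotone on cells. Each $K$ contains an interval $K'$, with $|K'|\le Ce^{-k_i}|K|$, that contains the corresponding points of $Z$ and the intervals $K$ chosen for them at time $t_{i+1}$. Therefore
$$|hZ|\lesssim|hJ|\prod_{i=1}^qCe^{-\kappa k_i}.$$

By Lemma \ref{jump}, a parameter that first fails at time $n$ belongs to such a set with $\sum k_i\ge\eta m_n/4$. Summing over all choices of times and integers, these parameters have $h$-measure
$$\lesssim|hJ|\,e^{-\kappa\eta m_n}(1+Ce^{-\kappa\iota})^{n-p+1}\lesssim|hJ|\,e^{-\kappa\eta m_n/2}.$$
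Here we used $\tau'\le e^{\eta\iota}$. The sum over $n\ge p$ is $\lesssim\tau'e^{-\kappa\eta\ell/2}|hJ|\le e^{-\kappa\eta\ell/4}|hJ|$. From now on $\eta$ and $C_2$ are fixed and are absorbed in the constants. This proves Proposition \ref{good}.\qed

\section{Main Theorems}

\subsection{Non-renormalizable parameters}

Let $\mathcal N$ be the set of non-renormalizable parameters in $[a_1,2]$ with recurrent critical point.

\begin{prop}\label{main}
If $h$ has exponent $\gamma>s'>s>0$, then
$$\sum_v|hv|\,p(v)^s+\int_{\mathcal N}\lp^{-s}\,dh\lesssim1+\Sigma_{s'}(h).$$
\end{prop}

\begin{proof}
By Corollary \ref{data}, every frame has $p\lesssim\tau(\Lambda+L)$. By \eqref{tau} and Proposition \ref{one}, we get $|hW(J)|p^s\lesssim w(J)$ for small $\alpha$. Proposition \ref{all} then bounds the first sum.

For the integral, put $\GG(J)=\emptyset$ if $J$ is not deep. Let $\delta(J)=r^\kappa$ for deep frames and $\delta(J)=1$ otherwise. Then $|h(J\sm\GG(J))|\lesssim\delta(J)|hJ|$ for every frame. We claim that, for any fixed $\alpha>0$ and small $\e$,
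\begin{equation}\label{fail}
\sum_J|hJ|\,(N^*)^s(\omega^*)^{-\e}\delta(J)^\alpha\lesssim1+\Sigma_{s'}(h).
\end{equation}
For deep frames and initial frames this is Proposition \ref{all}. The children assigned to an interval $Q$ share the same value $\Lambda'$ of $\Lambda$. By Proposition \ref{one}(2), those that are not deep have $h$-measure $\lesssim\Lambda'\rho^\kappa|hQ|$. Since $\Lambda'\lesssim(\omega^*)^{-\e}$, their total contribution is bounded as in \eqref{step}, with $2\e$ in place of $\e$. This proves \eqref{fail}.

We may assume that $\Sigma_{s'}(h)$ is finite. By \eqref{fail} and the Borel-Cantelli lemma, $dh$-almost every $a\in\mathcal N$ lies in $\GG(J')$ for some frame $J'$ of its chain. Take the first such frame. Then $1/\lp(a)\lesssim\tau(J')\Lambda(J')^2$. The parameters for which $J'$ is initial are handled by \eqref{tau} and Proposition \ref{all}.

Otherwise $a\in J\sm\GG(J)$, where $J$ is the parent of $J'$. We have
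$$\tau(J')\Lambda(J')^2\lesssim\tau(J)\Lambda(J)^C\,N\,\big(L+\ln(|J|/|Q|)\big)^C.$$
Apply H\"older's inequality on $J\sm\GG(J)$, and use Proposition \ref{one}(3) with an exponent slightly larger than $s$. These parameters contribute at most a constant times
$$|hJ|\,\tau(J)^s\Lambda(J)^CL^C\delta(J)^{2\alpha}$$
for some $\alpha>0$. By Proposition \ref{one}(1), $L\lesssim\Lambda+\ln(1/r)$. So $L^C\delta(J)^\alpha\lesssim\Lambda^C$, whether or not $J$ is deep. Now \eqref{tau} and \eqref{fail} finish the proof.
\end{proof}

\subsection{Proof of Theorem B}

Put $\mathcal Z(s)=\sum_u|u^\circ|p(u)^s$. By \eqref{comp}, $\theta$ is the abscissa of convergence of $\mathcal Z$.

\subsubsection{The bound $\theta>0$}

The $h_u$ are uniformly qs. So $\Sigma_{s'}(h_u)$ is uniformly bounded for some $s'>0$. By Proposition \ref{main}, there is $s_0>0$ with $\sum_v|h_uv|p(v)^{s_0}\le C$ for all $u$.

The maximal windows miss $[0,3/4)$, so $\sum_v|h_uv|\le1-\kappa$. H\"older's inequality gives $\sum_v|h_uv|p(v)^s\le1-\kappa/2$ for small $s>0$. Hence
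$$\sum_v|(uv)^\circ|\,p(uv)^s\le(1-\kappa/2)\,|u^\circ|\,p(u)^s,$$
and $\mathcal Z(s)$ converges.

\subsubsection{The bound $\theta<2$}

Fix a cascade of type (i) for the period three window $v_0$. We claim that, uniformly in $u$,
\begin{equation}\label{low}
\Big|h_u\bigcup_{n\ge N}J_n^-\Big|\gtrsim N^{-2}.
\end{equation}
The union is an interval of length $\asymp N^{-2}$ adjacent to the root of $v_0$. By quasisymmetry, it suffices to estimate the adjacent interval of $v_0$ on which the multiplier $\mu$ of the attracting cycle lies in $(1-1/N,1)$.

Straightening preserves this multiplier. The inverse $a(\mu)$ of the multiplier map of the hyperbolic component of $uv_0$ is univalent on the unit disc. By Koebe and Theorem \ref{win}(1),
$$|a'(\mu)|\gtrsim(1-\mu)|a'(0)|\gtrsim(1-\mu)|u^\circ|\qquad\text{for }0<\mu<1.$$
Integration gives \eqref{low}.

The left-hand side of \eqref{low} is also $\lesssim N^{-\kappa}$. Summation by parts and Lemma \ref{saddle} therefore give
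$$\sum_{N\le N_1}|h_uv_N^\circ|\,p(v_N)^2\gtrsim\ln N_1$$
for large $N_1$, uniformly in $u$. So there are a finite set $\mathcal F$ of maximal windows and $\theta''<2$ such that
$$\sum_{v\in\mathcal F}|(uv)^\circ|\,p(v)^{\theta''}\ge|u^\circ|\qquad\text{for every }u.$$
Concatenate elements of $\mathcal F$, and stop as soon as the period exceeds $n$. We obtain disjoint windows with periods in $(n,Cn]$ and total length $\gtrsim n^{-\theta''}$. By \eqref{comp},
\begin{equation}\label{per}
|\{\per>n\}|\gtrsim n^{-\theta''}.
\end{equation}
In particular $\theta\le\theta''<2$.

\subsubsection{Windows force small exponents}

There are initial frames of type (iii) with bounded $\Lambda$ and arbitrarily small $r$. Fix one for which Proposition \ref{good} gives $|h_u\GG|\ge|h_uJ|/2$ for all $u$. Then $\sigma_u^{-1}(\GG)$ consists of non-regular parameters and has measure $\gtrsim|u|$. On this set $\lambda\le C/p(u)$, by Theorem \ref{win}(3).

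The windows that are maximal among those of period greater than $n$ have disjoint interiors, and they cover $\{\per>n\}$. Thus
\begin{equation}\label{cmp}
|\{a\text{ non-regular}:\lambda(a)\le C/n\}|\gtrsim|\{\per>n\}|.
\end{equation}
With \eqref{per}, this proves Theorem B for any $\theta'\in(\theta'',2)$.\qed

\subsection{Proof of Theorem A}

Almost every non-regular $a$ is finitely renormalizable with recurrent critical point \cite{L4,AM1}. So it lies in $\sigma_u^{-1}(\mathcal N)$ for some window $u$.

By \cite{AM2}, $\lambda(a)$ is almost surely the Lyapunov exponent of the absolutely continuous invariant measure. The exponent of the corresponding measure for the last renormalization is $p(u)\lambda(a)$. It is at least the infimum of the exponents of the periodic orbits of that renormalization \cite{BK}. A $K$-qc conjugacy changes the logarithm of a multiplier by a factor of at most $K$. Theorem \ref{win}(3) therefore gives
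$$\lambda(a)\ge\frac{\lp(\sigma_u(a))}{Kp(u)}.$$

Let $0<s<s'<\theta$. The maps $h_u$ have exponent $2$, and $2>s'$ by Theorem B. By Lemma \ref{saddle},
$$\Sigma_{s'}(h_u)\lesssim1+\sum_v|h_uv|\,p(v)^{s'}.$$
Proposition \ref{main} and \eqref{comp} now give
$$\int_{\text{non-regular}}\lambda^{-s}\,da\lesssim\sum_up(u)^s\Big(|u^\circ|+\sum_v|uv|\,p(v)^{s'}\Big)\lesssim\mathcal Z(s')<\infty.$$
The bound in Theorem A follows from Markov's inequality.

If that bound held for some $s>\theta$, then \eqref{cmp} would give $|\{\per>n\}|\lesssim n^{-s}$. This contradicts the definition of $\theta$.

Finally, take $u$ to be the whole interval, so that $h_u$ is affine. By Lemma \ref{saddle}, $\Sigma_{s'}(h_u)\lesssim\sum N^{s'-3}$, which is finite for $s'<2$. So $\lambda^{-s}$ is integrable over the non-regular, non-renormalizable parameters for every $s<2$.\qed

\end{document}
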